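\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ov}{\overline}

\title{On the transcendence of $p$-adic limits of class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime. By a theorem of Sinnott and Kisilevsky, the prime-to-$p$ parts of the class numbers in a $\Z_p$-extension of a number field converge $p$-adically. We prove that the limit can be transcendental. For $p=2$, this holds for the cyclotomic $\Z_2$-extension of $\Q(\sqrt{-q})$ for every prime $q\equiv\pm3 \pmod 8$, with at most one exception. Indeed, for $q>3$ the limit is $-\frac14\log q$ times the limit for $\Q(i)$, where $\log$ is the $2$-adic logarithm. We also obtain transcendental limits for every odd regular $p$, and for orders of $K$-groups for every odd $p$. These results come from a multiplicative form of Kida's formula.
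\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime number. Fix embeddings of $\ov{\Q}$ in $\C$ and $\C_p$, and let $\log$ be the $p$-adic logarithm. For $x\in\Q_p^\times$, put $x^\flat=p^{-v_p(x)}x$. If $K$ is a number field, let $h(K)$ be its class number and $w(K)$ the number of its roots of unity. Let $K_\infty=\bigcup K_n$ be its cyclotomic $\Z_p$-extension, with $[K_n:K]=p^n$. We study the number defined by the following theorem.

\begin{thm}[{Sinnott; Kisilevsky \cite[Corollary 2]{Kis}}]
The limit $h_\infty(K)=\lim_n h(K_n)^\flat$ exists in $\Z_p^\times$.
\end{thm}

If $K$ is a CM field with maximal real subfield $K^+$, we put $h^-(K)=h(K)/h(K^+)$ and $h^-_\infty(K)=h_\infty(K)/h_\infty(K^+)$.

Similar limits exist for function fields and for cyclic covers of knots. Ueki and Yoshizaki \cite{UY} express them through the roots of a polynomial, and decide when they are integers for torus knots, twist knots and elliptic curves. For number fields much less is known (\textit{cf.} \cite{Yos}). Han \cite{Han} and Ozaki \cite{Oza} express the limit of the relative class numbers through $p$-adic $L$-functions, and Ozaki relates it to limits of regulators and of orders of $K_2$. Their formulas involve unit power series whose contribution has no known closed form. They leave open whether $h_\infty(K)$ is always algebraic, or even always rational. We show that it is not.

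\begin{thm}\label{trans}
Let $p=2$, and let $q$ run through the primes congruent to $\pm3$ modulo $8$. At most one of the numbers $h_\infty(\Q(i))$, $h_\infty(\Q(\sqrt{-q}))$ is algebraic. The numbers $h_\infty(\Q(\sqrt{-q}))$ are linearly independent over $\ov{\Q}$.
\end{thm}

For $\Q(i)$ and for $q\equiv 3\pmod 8$, all the class numbers in the tower are odd \cite[Theorem 10.4]{Wa}, so $h_\infty$ is the limit of the class numbers themselves. Theorem~\ref{trans} follows from an identity.

\begin{thm}\label{identity}
Let $p=2$, let $q\equiv\pm3\pmod 8$ be prime, and let $K=\Q(\sqrt{-q})$. Then
\[
h_\infty(K)=-\frac{w(K)}{8}\cdot\log(q)\cdot h_\infty(\Q(i)).
\]
\end{thm}

For example, if $q=3$ the factor is $-\frac34\log 3\equiv 9\pmod{32}$. The tables of \cite{Wa} give $h^-(K_4)=3609$ and $h^-(\Q(i)_4)=17$, and indeed $3609\equiv 9\cdot17\pmod{32}$.

For odd $p$ we have the following analogue.

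\begin{thm}\label{regular}
Let $p$ be an odd regular prime and $K=\Q(\mu_p)$. Let $q$ be a prime with $v_p(q-1)=1$, and let $\fq$ be a prime of $K^+$ above $q$. There is a cyclic extension $L^+/K^+$ of degree $p$ which is ramified at $\fq$ and unramified outside $p\fq$. For $L=KL^+$ we have
\[
h^-_\infty(L)=\Bigl(\frac{\log q}{2p}\Bigr)^{p-1}\cdot h_\infty^-(K)^p .
\]
Consequently $h_\infty(M)$ is transcendental for infinitely many number fields $M$.
\end{thm}

Both identities are instances of more general formulas. Let $K$ be a CM field and $\chi$ the quadratic character of $K/K^+$. Put $\Gamma=\Gal(K^+_\infty/K^+)$ and $\Lambda=\Z_p[[\Gamma]]$, and let $\gamma$ be a topological generator of $\Gamma$. Let $\kappa:\Gamma\to1+2p\Z_p$ be the cyclotomic character divided by the Teichm\"uller character $\omega$. A prime $\fq\nmid p$ of $K^+$ has a Frobenius element $\sigma_\fq\in\Gamma$, and $\log\kappa(\sigma_\fq)=\log\N\fq$. Let $g(\fq)$ be the index of the closed subgroup generated by $\sigma_\fq$. It is the number of primes of $K_\infty^+$ above $\fq$.

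The $p$-adic $L$-function of $K$ is the element $\Theta_K$ of the fraction field of $\Lambda$ such that
\[
\rho(\Theta_K)=2^{-[K^+:\Q]}\,L_{S_p}(0,\chi\rho)
\]
for every character $\rho$ of $\Gamma$ of finite order. Here $S_p$ is the set of primes above $p$, whose Euler factors are removed. We say that $\mu=0$ if $\Theta_K$ is a quotient of two elements of $\Lambda\setminus p\Lambda$. For a nonzero element $f$ of the fraction field, put
\[
Z(f)=\prod_{\xi}\Bigl(\frac{\log\xi(\gamma)}{\log\kappa(\gamma)}\Bigr)^{\mathrm{ord}_\xi f}\in\Q_p^\times ,
\]
where $\xi$ runs through the continuous characters $\Gamma\to\C_p^\times$ of infinite order. The product is finite. Up to sign, $Z(K):=Z(\Theta_K)$ is the product of the nontrivial zeros of the $p$-adic $L$-function, written in the variable $s$.

\begin{thm}\label{kida}
Let $p$ be odd, and let $L/K$ be a cyclic extension of degree $p$ of CM fields with $L\not\subset K_\infty$. Suppose that $\mu=0$ for $K$ and that no prime above $p$ splits in $K/K^+$. Then, in $\Q_p^\times/\Q^\times$,
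\[
\frac{h_\infty^-(L)}{Z(L)}=\Bigl(\frac{h^-_\infty(K)}{Z(K)}\Bigr)^{p}\cdot\prod_{\fq}(\log\N\fq)^{(p-1)g(\fq)} .
\]
The product is over the primes $\fq\nmid p$ of $K^+$ which ramify in $L^+$ and split in $K$.
\end{thm}

The exponents are those of Kida's formula for $\lambda$-invariants \cite{Kid80}. For $p=2$ we obtain an exact formula, whose exponents are those of Ferrero \cite{Fer} and Kida \cite{Kid79}. It covers all imaginary quadratic fields, since $\Q(\sqrt{-d})$ and $\Q(\sqrt{-2d})$ have the same tower.

\begin{thm}\label{quadratic}
Let $p=2$, let $d>1$ be odd and squarefree, and let $K=\Q(\sqrt{-d})$. Put $P=Z(K)\prod_{q\mid d}(\log q)^{g(q)}$, where $g(q)=2^{v_2(q^2-1)-3}$.

(i) If $d\not\equiv7\pmod 8$, then $h_\infty(K)=-\bigl(w(K)P\bigr)^\flat\cdot h_\infty(\Q(i))$.

(ii) If $d\equiv7\pmod 8$, let $\pi$ generate the $h(K)$-th power of one prime above $2$, and embed $K$ in $\Q_2$ by the other prime. Then
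\[
h_\infty(K)=-\Bigl(\frac{h(K)P}{\log\pi}\Bigr)^\flat\cdot h_\infty(\Q(i)).
\]
\end{thm}

Two points remain open. First, we cannot rule out the exception in Theorem~\ref{trans}, so we cannot name a single field with a transcendental limit: we know that one of $\Q(i)$ and $\Q(\sqrt{-3})$ has one. Second, for irregular $p$ we cannot separate the class number limit from the factor $Z(L)$ in Theorem~\ref{kida}. For $K$-groups the second difficulty disappears.

\begin{thm}\label{Kgroups}
Let $p$ be any odd prime. For a prime $q$ with $v_p(q-1)=1$, let $M$ be the subfield of degree $p$ of $\Q(\mu_q)$. The limit $\lim_n|K_{2p-4}(\mathcal O_{M_n})|^\flat$ exists in $\Z_p^\times$. It is transcendental for all such $q$, with at most one exception.
\end{thm}

The proofs use the congruences between $p$-adic $L$-functions with which Sinnott \cite{Sin} reproved Kida's formula. Modulo $p$, the functions being compared differ by Euler factors. Sinnott applies the valuation of $\mathbf F_p((T))$ to this relation. We apply a homomorphism $\mathbf F_p((T))^\times\to\Q_p^\times$, which sends an Euler factor $1-\sigma_\fq$ to a rational multiple of a power of $\log\N\fq$.

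Section~2 collects the known results that we need, and Section~3 constructs this homomorphism. Section~4 proves Theorems~\ref{trans}, \ref{identity} and \ref{quadratic}(i). Section~5 treats odd $p$. Section~6 proves Theorem~\ref{quadratic}(ii).

\section{Review of limit formulas and Stickelberger elements}

If $f$ is an element of the fraction field of $\Lambda$ with no pole at a character of finite order, put
\[
R_n(f)=\prod_{\rho^{p^n}=1}\rho(f)\in\Q_p .
\]
The first lemma is a property of Coleman's norm operator (\textit{cf.} \cite[\S3]{Oza}). The second underlies the limit formula of \cite{UY}. We include the short proofs.

\begin{lem}\label{unit}
For $U\in\Lambda^\times$, the limit $c(U)=\lim_nR_n(U)$ exists in $\Z_p^\times$. It depends only on $U$ modulo $p$.
\end{lem}

\begin{proof}
The quotient $R_n(U)/R_{n-1}(U)$ is the norm of a unit of $\Q_p(\mu_{p^n})$, so it lies in $1+p^n\Z_p$. This gives the convergence.

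As $c$ is multiplicative, it remains to show that $c(U)=1$ when $U=1+pV$ with $V\in\Lambda$. The number $R_n(U)$ is the determinant of $U$ on $\Z_p[\Gamma/\Gamma^{p^n}]$, and every element of this group ring has trace in $p^n\Z_p$. For $n\geq1$ we therefore have $R_n(U)\equiv1+p\,\mathrm{Tr}(V)\equiv1\pmod{p^2}$. The series $\log U$ converges in $p\Lambda$, so
\[
\log R_n(U)=\mathrm{Tr}(\log U)\in p^{n+1}\Z_p .
\]
Since $\log$ is an isometry on $1+p^2\Z_p$, we get $R_n(U)\equiv1\pmod{p^{n+1}}$.
\end{proof}

\begin{lem}\label{linear}
If $t\in\C_p$ and $|t-1|<1$, then
\[
\lim_n\ p^{-n}\prod_{\zeta^{p^n}=1}(\zeta-t)=(-1)^p\log t .
\]
\end{lem}

\begin{proof}
For $n\geq 1$ the product equals $(-1)^p(t^{p^n}-1)$. For large $n$ we have $t^{p^n}=\exp(p^n\log t)$.
\end{proof}

We use Stickelberger elements in the following form. Over $\Q$ the result is due to Iwasawa \cite[Chapter 7]{Wa}.

\begin{thm}[Deligne--Ribet \cite{DR}]\label{DR}
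Let $E$ be a finite abelian extension of a totally real field $F$. Let $S$ be a finite set of primes of $F$ containing $S_p$ and the primes ramified in $E$, and let $\fc\notin S$ be a prime. There is an element $\theta\in\Z_p[[\Gal(E_\infty/F)]]$ such that
\[
\rho(\theta)=(1-\rho(\fc)\N\fc)\,L_S(0,\rho)
\]
for every character $\rho$ of finite order. If $\mu_{2p}\subset E$ and $\varepsilon$ is the cyclotomic character, then also $(\rho\varepsilon^k)(\theta)=(1-\rho(\fc)\N\fc^{k+1})L_S(-k,\rho)$ for all $k\geq0$.
\end{thm}

Let $\Gamma=\Gal(F_\infty/F)$. For a character $\alpha$ of $\Gal(E_\infty/F)$, let $\phi_\alpha$ be the homomorphism of completed group rings given by $\tau\mapsto\alpha(\tau)\,\tau|_{F_\infty}$. Put
\[
D_\alpha=1-\alpha(\fc)\,\N\fc\cdot\sigma_\fc .
\]
This element does not vanish at a character of finite order when $\alpha$ has finite order. It is nonzero modulo the maximal ideal of its coefficient ring, because $\sigma_\fc\ne1$.

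Take $F=K^+$ and $E=K$, with $S$ minimal. Then
\begin{equation}\label{theta}
\Theta_K=2^{-[K^+:\Q]}\,\phi_\chi(\theta)/D_\chi
\end{equation}
for every choice of $\fc$. Let $\chi_n$ be the character of $K_n/K_n^+$, and let $Q(K_n)\in\{1,2\}$ be Hasse's unit index. The analytic class number formula reads
\begin{equation}\label{acnf}
\prod_{\rho^{p^n}=1}2^{-[K^+:\Q]}L(0,\chi\rho)=\frac{h^-(K_n)}{Q(K_n)\,w(K_n)} .
\end{equation}
Removing the Euler factors above $p$ gives
\begin{equation}\label{Rn}
R_n(\Theta_K)=\frac{e_n\,h^-(K_n)}{Q(K_n)\,w(K_n)},
\qquad e_n=\prod_{\mathfrak p}(1-\chi_n(\mathfrak p)),
\end{equation}
where $\mathfrak p$ runs through the primes of $K_n^+$ above $p$.

\section{An invariant modulo $p$ (and its value on Euler factors)}

Put $T=\gamma-1$, so that $\Lambda=\Z_p[[T]]$. The localization $\Lambda_{(p)}$ has residue field $\mathbf F_p((T))$. For $f\in\Lambda_{(p)}^\times$, let $\ov f$ be its reduction and $\lambda(f)$ the $T$-adic valuation of $\ov f$. By Weierstrass preparation,
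\begin{equation}\label{weier}
f=U\cdot\prod_t(\gamma-t)^{m_t},\qquad \ov f=\ov U\cdot T^{\lambda(f)},\qquad\lambda(f)=\sum_tm_t .
\end{equation}
Here $U\in\Lambda^\times$, the $m_t$ are nonzero integers, and $t$ runs through a finite subset of the disc $|t-1|<1$. We call $f$ \emph{admissible} if no $t$ is a root of unity.

The next proposition is the main step.

\begin{prop}\label{I}
There is a homomorphism $I:\mathbf F_p((T))^\times\to\Q_p^\times$ with the following properties.

(i) If $f\in\Lambda_{(p)}^\times$ is admissible, then
\[
\lim_n\ p^{-\lambda(f)n}R_n(f)=I(\ov f)\,Z(f).
\]
In particular $\lim_nR_n(f)^\flat=\bigl(I(\ov f)Z(f)\bigr)^\flat$.

(ii) If $\sigma\in\Gamma$ generates a closed subgroup of finite index $g$, then
\[
I(1-\sigma)=\Bigl(\frac{\log\kappa(\sigma)}{g}\Bigr)^{g}.
\]
If $p$ is odd, then also $I(1+\sigma)=2^g$.
\end{prop}

\begin{proof}
For $U\in\Lambda^\times$ and $\lambda\in\Z$, set
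\[
I(\ov U\,T^\lambda)=c(U)\cdot\bigl((-1)^p\log\kappa(\gamma)\bigr)^\lambda .
\]
By Lemma~\ref{unit} this is a well-defined homomorphism. By \eqref{weier} and Lemma~\ref{linear}, the limit in (i) is $c(U)\prod_t((-1)^p\log t)^{m_t}$, which equals $I(\ov f)Z(f)$. The last assertion of (i) holds because $x\mapsto x^\flat$ is continuous on $\Q_p^\times$.

For (ii), write $\sigma=\sigma_0^g$ with $\sigma_0$ a topological generator. Since $g$ is a power of $p$, we have $1\pm\sigma\equiv(1\pm\sigma_0)^g \pmod p$. We may therefore assume that $\sigma=\gamma^a$ with $a\in\Z_p^\times$.

As $c(-1)=(-1)^p$, we have $I(1-\gamma)=\log\kappa(\gamma)$. The element $U=(1-\gamma^a)/(1-\gamma)$ is a unit of $\Lambda$, with value $a$ at the trivial character. Since $\zeta\mapsto\zeta^a$ permutes the nontrivial $p^n$-th roots of unity,
\[
R_n(U)=a\prod_{\zeta^{p^n}=1,\ \zeta\neq1}\frac{1-\zeta^a}{1-\zeta}=a .
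\]
Hence $I(1-\sigma)=a\log\kappa(\gamma)=\log\kappa(\sigma)$. Finally, if $p$ is odd then $1+\sigma$ is a unit and $R_n(1+\sigma)=\prod_{\zeta^{p^n}=1}(1+\zeta)=2$.
\end{proof}

\section{Study of $h_\infty(\Q(\sqrt{-d}))$}

In this section $p=2$ and $K=\Q(\sqrt{-d})$, with $d>1$ odd and squarefree. The characters of $K$ and $\Q(i)$ are $\chi$ and $\omega$. We write $\Theta_0=\Theta_{\Q(i)}$.

\begin{lem}\label{cong2}
(i) We have $(1-5\sigma_5)\Theta_0\in\Lambda^\times$. Thus $\lambda(\Theta_0)=-1$ and $Z(\Theta_0)=-1$.

(ii) We have $\Theta_K\in\Lambda_{(2)}^\times$ and $\ov{\Theta}_K=\ov{\Theta}_0\cdot\prod_{q\mid d}(1-\sigma_q)$.

(iii) The element $\Theta_K$ has no pole.
\end{lem}

\begin{proof}
Apply Theorem~\ref{DR} with $F=\Q$ and a field $E$ containing $i$. Let $j$ be complex conjugation, so that $\Gal(E_\infty/\Q)=\langle j\rangle\times\Gal(E_\infty/\Q(i))$. Since $S$ is not empty, $L_S(0,\rho)=0$ for every even $\rho$. Hence $(1+j)\theta=0$, and $\theta=(1-j)\theta'$ with $\theta'\in\Z_2[[\Gal(E_\infty/\Q(i))]]$. For an odd quadratic character $\alpha$ we obtain $\frac12\phi_\alpha(\theta)=\phi_\alpha(\theta')\in\Lambda$.

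For (i), take $E=\Q(i)$, $S=\{2\}$ and $\fc=5$. Then $(1-5\sigma_5)\Theta_0$ lies in $\Lambda$. Its value at the trivial character is $-4\cdot\frac12L(0,\omega)=-1$, so it is a unit. The element $\sigma_5$ generates $\Gamma$ and $\kappa(\sigma_5)=5$. So $1-5\sigma_5$ has a single zero, which is simple and lies at $\kappa^{-1}$.

For (ii), take $E=K(i)$, and let $S$ be the set of primes dividing $2d$. Comparing values at characters of finite order, we find
\[
\Theta_K=\frac{\phi_\chi(\theta')}{D_\chi},\qquad
\Theta_0\prod_{q\mid d}(1-\omega(q)\sigma_q)=\frac{\phi_\omega(\theta')}{D_\omega}.
\]
Since $\chi\equiv\omega\equiv1\pmod 2$, the two numerators are congruent modulo $2$, and so are the two denominators. This proves (ii).

For (iii), note that the conductor of $\chi$ has an odd prime factor. So there are primes $\ell,\ell'\equiv5\pmod 8$ with $\chi(\ell)=1$ and $\chi(\ell')=-1$. By \eqref{theta}, a pole of $\Theta_K$ is a common zero of $1-\ell\sigma_\ell$ and $1+\ell'\sigma_{\ell'}$. The first vanishes only at $\kappa^{-1}$, where the second takes the value $2$.
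\end{proof}

For $\Q(i)$ we have $e_n=1$, and the number of roots of unity in each layer is a power of $2$. Formula \eqref{Rn}, Proposition~\ref{I}(i) and Lemma~\ref{cong2}(i) give $h_\infty^-(\Q(i))=-I(\ov\Theta_0)^\flat$. Now apply $I$ to Lemma~\ref{cong2}(ii). By Proposition~\ref{I}(ii),
\begin{equation}\label{IK}
I(\ov\Theta_K)^\flat=-h^-_\infty(\Q(i))\cdot\Bigl(\prod_{q\mid d}(\log q)^{g(q)}\Bigr)^\flat .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{quadratic}(i)]
If $\rho\neq1$, the conductor of $\chi\rho$ is divisible by $8$. Hence $e_n=1-\chi(2)$, which is $1$ or $2$ because $d\not\equiv7\pmod 8$. By \eqref{Rn}, $\Theta_K$ is admissible.

Odd primes have ramification index at most $2$ in $K_\infty$. The imaginary quadratic subfields of $K_\infty$ are $K$ and $\Q(\sqrt{-2d})$. So $K_\infty$ and $K$ have the same roots of unity of odd order. Formula \eqref{Rn} and Proposition~\ref{I}(i) now give
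\[
h_\infty^-(K)=\bigl(w(K)\,I(\ov\Theta_K)\,Z(K)\bigr)^\flat .
\]
Substitute \eqref{IK} and multiply by $h_\infty(\Q)$. This gives the result, since $K_n$ and $\Q(i)_n$ have the same real subfield $\Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{identity}]
If $d=q\equiv\pm3\pmod 8$, then $g(q)=1$ and $(\log q)^\flat=\frac14\log q$. By Lemma~\ref{cong2}, $\lambda(\Theta_K)=-1+1=0$ and $\Theta_K$ has no pole. It therefore has no zero, and $Z(K)=1$. Since $w(K)^\flat=w(K)/2$, the identity follows from Theorem~\ref{quadratic}(i).
\end{proof}

We need three classical facts about distinct primes $q_1,\dots,q_r$ different from $p$. Their logarithms are linearly independent over $\Q$ by unique factorization. By Mahler's $p$-adic versions of the Hermite--Lindemann and Gelfond--Schneider theorems \cite{Ma32,Ma35}, the numbers $\log q_1$ and $\log q_1/\log q_2$ are transcendental. By Brumer's $p$-adic version of Baker's theorem \cite{Bru}, the $\log q_i$ are linearly independent over $\ov\Q$.

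\begin{proof}[Proof of Theorem~\ref{trans}]
By Theorem~\ref{identity} and Mahler's theorems, the quotient of any two of the numbers in the statement is transcendental. So at most one of them is algebraic. Since $h_\infty(\Q(i))\neq0$, the linear independence follows from Brumer's theorem.
\end{proof}

\section{Link with Kida's formula}

In this section $p$ is odd. Let $L/K$ be as in Theorem~\ref{kida}. The extension $L^+/K^+$ is cyclic of degree $p$ and linearly disjoint from $K^+_\infty$. Restriction therefore identifies the pairs $(\Gamma,\kappa)$ attached to $L$ and to $K$. Let $\mathcal R$ be the set of primes $\fq\nmid p$ of $K^+$ which ramify in $L^+$, and put
\[
\mathcal E=\prod_{\fq\in\mathcal R}(1-\chi(\fq)\sigma_\fq).
\]
The following congruence is the one used in \cite{Sin}.

\begin{lem}\label{congp}
We have $\Theta_L\in\Lambda_{(p)}^\times$ and $\ov\Theta_L=\ov\Theta_K^{\,p}\cdot\ov{\mathcal E}^{\,p-1}$.
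\end{lem}

\begin{proof}
Apply Theorem~\ref{DR} with $F=K^+$, $E=L$ and $S$ minimal. Put $m=[K^+:\Q]$. Let $\psi$ run through the nontrivial characters of $\Gal(L^+/K^+)$. For a character $\rho$ of $\Gamma$ of finite order, $\chi\psi\rho$ is ramified at every prime of $S\setminus S_p$. The Artin formalism then gives
\[
\Theta_L=\Theta_K\cdot\prod_\psi2^{-m}\,\frac{\phi_{\chi\psi}(\theta)}{D_{\chi\psi}},
\qquad
\Theta_K\cdot\mathcal E=2^{-m}\,\frac{\phi_\chi(\theta)}{D_\chi}.
\]
Each $\psi$ is trivial modulo the maximal ideal of $\Z_p[\mu_p]$. The products $\prod_\psi\phi_{\chi\psi}(\theta)$ and $\prod_\psi D_{\chi\psi}$ lie in $\Lambda$. They are therefore congruent modulo $p$ to $\phi_\chi(\theta)^{p-1}$ and $D_\chi^{p-1}$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kida}]
A nontrivial local quadratic character stays nontrivial on an extension of odd degree. So no prime above $p$ splits in $K_n/K_n^+$ or in $L_n/L_n^+$. By \eqref{Rn}, $\Theta_K$ and $\Theta_L$ are admissible.

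The field $K_\infty$ has finitely many primes above $p$, and finitely many roots of unity of order prime to $p$. Hence the nonzero rational number $e_n/(Q(K_n)w(K_n)^\flat)$ takes finitely many values as $n$ varies. By \eqref{Rn} and Proposition~\ref{I}(i),
\[
h_\infty^-(K)/Z(K)\in\Q^\times\cdot I(\ov\Theta_K),
\]
and the same holds for $L$. Apply $I$ to Lemma~\ref{congp}. By Proposition~\ref{I}(ii), a prime $\fq\in\mathcal R$ with $\chi(\fq)\neq1$ contributes a rational number. A prime with $\chi(\fq)=1$ contributes $(\log\N\fq/g(\fq))^{(p-1)g(\fq)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
We first construct $L^+$ by the usual class field theory argument. Put $F=K^+$. Let $J$ be its id\`ele group, and let $U_v$ be the group of units at a finite place $v$. Consider the open subgroup
\[
H=F^\times\cdot J^p\cdot\prod_{v\nmid p\fq}U_v .
\]
As $q\equiv1\pmod p$, some $u\in U_\fq$ is not a $p$-th power. Suppose that $u\in H$, and let $x\in F^\times$ be the first factor in a decomposition of $u$. Then $(x)$ is the $p$-th power of an ideal, and $x$ is a $p$-th power locally above $p$. So $K(x^{1/p})/K$ is unramified, and it is trivial because $p$ is regular. Taking the norm to $F$ shows that $x\in F^{\times p}$. Then $u$ is a $p$-th power, a contradiction. Hence some character of $J/H$ is nontrivial on $u$. It has order $p$ and defines $L^+$.

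Let $M$ be $K$ or $L$. Choose a prime $\fc$ of $M^+$ as in \eqref{theta} such that $\sigma=\sigma_\fc$ generates $\Gamma$. Since $M=M^+(\mu_p)$, the denominator in \eqref{theta} is $D=1-\kappa(\sigma)\sigma$. Thus $D\Theta_M\in\Lambda$, with $\lambda(D)=1$ and $Z(D)=-1$. The extension $M_n/M_n^+$ is ramified at every prime above $p$, so $e_n=1$.

For $M=K$, the value of $D\Theta_K$ at the trivial character is $(1-\kappa(\sigma))h^-(K)/(2p)$. This is a unit because $p$ is regular. So $D\Theta_K\in\Lambda^\times$, and Lemma~\ref{congp} applies. We have $\mathcal R=\{\fq\}$, $\chi(\fq)=1$, $\N\fq=q$ and $g(\fq)=1$. Therefore
\[
\lambda(\Theta_L)=-p+(p-1)=-1,
\]
and $D\Theta_L$ is a unit as well. In both cases $\lambda(\Theta_M)=-1$ and $Z(M)=-1$.

The only cyclotomic field of degree $p$ over $K_n$ is $K_{n+1}$, which differs from $L_n$. So $w(L_n)=w(K_n)=2p^{n+1}$. We have $Q(K_n)=1$ by \cite[Corollary 4.13]{Wa}. If $\eta$ were a unit of $L_n$ with $\eta/\ov\eta$ not the square of a root of unity in $L_n$, its norm to $K_n$ would have the same property, as $p$ is odd. So $Q(L_n)=1$ too.

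Since $R_n(D)=1-\kappa(\sigma)^{p^n}$ has valuation $n+1$, formula \eqref{Rn} shows that $h^-(M_n)$ is prime to $p$. Proposition~\ref{I}(i) then gives
\[
I(\ov\Theta_M)=-\frac{h_\infty^-(M)}{2p}.
\]
By Lemma~\ref{congp} and Proposition~\ref{I}(ii), $I(\ov\Theta_L)=I(\ov\Theta_K)^p(\log q)^{p-1}$. This is the stated identity.

By Mahler's theorem, $h_\infty^-(L)$ is algebraic for at most one $q$. For every other $q$, at least one of $h_\infty(L)$ and $h_\infty(L^+)$ is transcendental. Both fields are ramified at $q$, so infinitely many fields arise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kgroups}]
Let $F$ be $\Q$ or $M$. Apply Theorem~\ref{DR} with $E=F(\mu_p)$ and $S=S_p$, choosing $\fc$ so that $\sigma=\sigma_\fc$ generates $\Gamma$. Put $\alpha=\varepsilon^{p-2}$ and $\Xi_F=\phi_\alpha(\theta)/D_\alpha$. Then
\[
\rho(\Xi_F)=L_{S_p}(2-p,\rho),\qquad D_\alpha=1-\kappa(\sigma)^{p-1}\sigma .
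\]
We have $\lambda(D_\alpha)=1$ and $Z(D_\alpha)=1-p$. By the von Staudt--Clausen theorem $v_p(\zeta(2-p))=-1$. Evaluating at the trivial character, we see that $D_\alpha\Xi_\Q$ is a unit.

The proof of Lemma~\ref{congp} applies to $M(\mu_p)/\Q$, with $\alpha$ in place of $\chi$. The only Euler factor is $1-q^{p-2}\sigma_q\equiv1-\sigma_q\pmod p$, so
\[
\ov\Xi_M=\ov\Xi_\Q^{\,p}\cdot(1-\sigma_q)^{p-1}.
\]
Thus $\lambda(\Xi_M)=-1$, and $D_\alpha\Xi_M$ is a unit too. In both cases $\Xi_F$ is admissible and $Z(\Xi_F)=1/(1-p)$.

For a real abelian field $B$ and an even integer $k\geq2$, Lichtenbaum's conjecture is a theorem (Wiles, Voevodsky, Rost, Rognes--Weibel; see \cite[Chapter VI, \S\S8--9]{Wei}). It states that
\[
|K_{2k-2}(\mathcal O_B)|=2^{-e[B:\Q]}\,w_k(B)\,|\zeta_B(1-k)| ,
\]
where $w_k(B)=|H^0(B,\Q/\Z(k))|$, and $e=1$ if $4\mid k$ and $e=0$ otherwise. Take $B=F_n$ and $k=p-1$. The integer $w_k(F_n)^\flat$ divides $w_k(F_{n+1})^\flat$ and $w_{pk}(\Q)$, so it is eventually constant. The sign of $\zeta_{F_n}(1-k)$ and its Euler factors above $p$ do not depend on $n$. The power of $2$ converges $p$-adically to a root of unity.

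By Proposition~\ref{I}, the limit in the theorem therefore exists. It is a nonzero algebraic multiple of $I(\ov\Xi_M)=I(\ov\Xi_\Q)^p(\log q)^{p-1}$. Mahler's theorem concludes the proof.
\end{proof}

\section{The split case by the Gross--Koblitz formula}

It remains to prove Theorem~\ref{quadratic}(ii). We return to the notation of Section~4, with $d\equiv7\pmod 8$. Now $\chi(2)=1$, so $\Theta_K$ vanishes at the trivial character $\mathbf 1$. It vanishes at no other character of finite order.

The Kubota--Leopoldt function is $L_2(s,\chi\omega)=2\kappa^{-s}(\Theta_K)$. Ferrero and Greenberg \cite{FG} express its derivative at $0$ through the $p$-adic Gamma function. The Gross--Koblitz formula (\cite{GK}, and \cite{Boy} for $p=2$) turns this expression into the logarithm of a Gauss sum. For our field the result is the following (see also \cite{Gr}).

\begin{thm}[Ferrero--Greenberg, Gross--Koblitz]
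With $\pi$ as in Theorem~\ref{quadratic}, we have $L_2'(0,\chi\omega)=2\log\pi$.
\end{thm}

Put $f=\Theta_K/(1-\gamma)$. Then
\[
\mathbf 1(f)=\lim_{s\to0}\frac{L_2(-s,\chi\omega)}{2(1-\kappa(\gamma)^s)}=\frac{\log\pi}{\log\kappa(\gamma)} .
\]
This is nonzero, since the $2$-adic unit $\pi$ is not a root of unity. So $f$ is admissible. Moreover $Z(f)=Z(K)$, and $I(\ov f)=I(\ov\Theta_K)/\log\kappa(\gamma)$ by Proposition~\ref{I}(ii).

We have $L(0,\chi)=h(K)$ and $\prod_{\rho\ne\mathbf 1}\rho(1-\gamma)=2^n$, where $\rho^{2^n}=\mathbf 1$. Hence \eqref{acnf} becomes
\[
\frac{h^-(K_n)}{Q(K_n)\,w(K_n)}=\frac{h(K)}2\cdot2^n\cdot\frac{R_n(f)}{\mathbf 1(f)} .
\]
Here $Q(K_n)w(K_n)$ is a power of $2$. Take odd parts and pass to the limit with Proposition~\ref{I}(i). The factors $\log\kappa(\gamma)$ cancel, and we get
\[
h_\infty^-(K)=\Bigl(\frac{h(K)\,I(\ov\Theta_K)\,Z(K)}{\log\pi}\Bigr)^\flat .
\]
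Substituting \eqref{IK} and multiplying by $h_\infty(\Q)$ proves Theorem~\ref{quadratic}(ii). \qed

\begin{thebibliography}{Kid80}

\bibitem[Boy]{Boy} M. Boyarsky, \emph{$p$-adic gamma functions and Dwork cohomology}, Trans. Amer. Math. Soc. 257 (1980).

\bibitem[Bru]{Bru} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967).

\bibitem[DR]{DR} P. Deligne and K. Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. 59 (1980).

\bibitem[Fer]{Fer} B. Ferrero, \emph{The cyclotomic $\Z_2$-extension of imaginary quadratic fields}, Amer. J. Math. 102 (1980).

\bibitem[FG]{FG} B. Ferrero and R. Greenberg, \emph{On the behavior of $p$-adic $L$-functions at $s=0$}, Invent. Math. 50 (1978).

\bibitem[Gr]{Gr} B. Gross, \emph{$p$-adic $L$-series at $s=0$}, J. Fac. Sci. Univ. Tokyo 28 (1981).

\bibitem[GK]{GK} B. Gross and N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. 109 (1979).

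\bibitem[Han]{Han} S. G. Han, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Acta Arith. 60 (1991).

\bibitem[Kid79]{Kid79} Y. Kida, \emph{On cyclotomic $\Z_2$-extensions of imaginary quadratic fields}, T\^ohoku Math. J. 31 (1979).

\bibitem[Kid80]{Kid80} Y. Kida, \emph{$l$-extensions of CM-fields and cyclotomic invariants}, J. Number Theory 12 (1980).

\bibitem[Kis]{Kis} H. Kisilevsky, \emph{A generalization of a result of Sinnott}, Pacific J. Math. 181 (1997).

\bibitem[Ma32]{Ma32} K. Mahler, \emph{Ein Beweis der Transzendenz der $P$-adischen Exponentialfunktion}, J. Reine Angew. Math. 169 (1932).

\bibitem[Ma35]{Ma35} K. Mahler, \emph{\"Uber transzendente $P$-adische Zahlen}, Compositio Math. 2 (1935).

\bibitem[Oza]{Oza} M. Ozaki, \emph{On the $p$-adic limit of class numbers along a pro-$p$-extension}, arXiv:2306.08407.

\bibitem[Sin]{Sin} W. Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math. 53 (1984).

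\bibitem[UY]{UY} J. Ueki and H. Yoshizaki, \emph{The $p$-adic limits of class numbers in $\Z_p$-towers}, arXiv:2210.06182.

\bibitem[Wa]{Wa} L. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem[Wei]{Wei} C. Weibel, \emph{The $K$-book}, Amer. Math. Soc., 2013.

\bibitem[Yos]{Yos} H. Yoshizaki, \emph{Weber's class number problem and its variants}, arXiv:2211.15201.

\end{thebibliography}

\end{document}
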